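\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cantor}{{}^\kappa 2}
\newcommand{\baire}{{}^\kappa\kappa}
\newcommand{\Seq}{{}^{<\kappa}2}
\newcommand{\res}{{\restriction}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}

\title{The generalized Borel conjecture\\ at the first inaccessible cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
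\maketitle

\begin{abstract}
Halko and Shelah asked whether the generalized Borel conjecture $\GBC(\kappa)$
can hold at the first inaccessible cardinal. We show that under the Singular
Cardinal Hypothesis it cannot. Below, $\kappa$ is strongly inaccessible.
\begin{description}
\item[Theorem \ref{thm-main}] If $\kappa$ is not Mahlo and $2^\nu=\nu^+$ for
stationarily many $\nu<\kappa$, then $\GBC(\kappa)$ fails.
\item[Theorem \ref{thm-mahlo}] If GCH holds below $\kappa$, then $\GBC(\kappa)$
implies that $\square(\kappa)$ fails and that every stationary subset of $\kappa$
reflects at an inaccessible cardinal.
\item[Theorem \ref{thm-strength}] $\GBC$ at a non-Mahlo $\kappa$ yields an inner
model with $o(\lambda)=\lambda^{++}$ for some $\lambda$. At a weakly compact
$\kappa$ it yields $0^\sharp$.
\end{description}
\end{abstract}

\section{Introduction}

Let $\kappa=\kappa^{<\kappa}$ be uncountable. Halko \cite{Halk96} carried Borel's
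notion of strong measure zero over to the generalized Cantor space $\cantor$. Sets
of size at most $\kappa$ have strong measure zero, and the generalized Borel
conjecture $\GBC(\kappa)$ says that no other sets do. The classical conjecture is
consistent by Laver \cite{Lave76}. Halko and Shelah \cite{HaSh01} refuted
$\GBC(\kappa)$ for successor $\kappa$ and left two problems: can it hold at some
strongly inaccessible cardinal, and can it hold at the first inaccessible?

The inaccessible case appears in the problem list \cite{KLLS16}. Chapman and
Sch\"urz \cite{ChSc} showed that, consistently, $2^\kappa=\kappa^{++}$ and the
strong measure zero sets are exactly those of size at most $\kappa^+$. Khomskii,
Koelbing, Laguzzi and Wohofsky \cite{KKLW} showed that the natural versions of Laver
forcing add Cohen subsets of $\kappa$, so Laver's proof cannot simply be
transcribed. This excludes certain forcing notions, but not the conjecture itself.

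This paper is about the second problem. In Section \ref{first} we prove that
\[
\mathrm{ZFC+SCH}\ \vdash\ \text{$\GBC$ fails at the first strongly inaccessible cardinal.}
\]
The same holds at every strongly inaccessible cardinal which is not Mahlo, and there
is a version for weakly inaccessible cardinals. Nothing is assumed about $2^\kappa$
or about guessing principles at $\kappa$. We do not obtain a refutation in ZFC
alone. What is left of the problem is the case in which SCH fails on a club of
$\kappa$.

As in \cite{HaSh01}, the difficulty is in the case $\dd>\kappa^+$, where $\dd$ is
the dominating number. At a successor $\mu^+$, an upper bound for an ordinal leaves
only $\mu$ candidates for it, and this makes every set of size less than $\dd$ a
strong measure zero set. At a limit cardinal that step is lost. We replace it by
two arguments.
\begin{enumerate}
\item If $2^\kappa>\kappa^+$ while $2^\nu=\nu^+$ for many $\nu$, then there are
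$\kappa^+$ points of $\cantor$, each of which is guessed at stationarily many $\nu$
by a fixed list of $\nu$ candidates. This is the counting argument from the proof of
Silver's theorem (see \cite{BaPr76} and \cite[Chapter 8]{Jech03}), used at a regular
cardinal.
\item If $\kappa$ is not Mahlo, then almost every $\nu<\kappa$ can be computed from
an \emph{arbitrary} $\beta\in[\nu,\kappa)$ and finitely many ordinals below $\nu$.
Facts of this kind are familiar from walks on ordinals \cite{Todo87}. We show in
Section \ref{smz} that because of this, one undominated function is enough to
assemble the local guesses into a cover.
\end{enumerate}

In Section \ref{mahlo} we extend the method to Mahlo cardinals which carry a
non-reflecting stationary set or a square sequence. In the last section we derive
lower bounds for the consistency strength of $\GBC(\kappa)$. In particular, no set
forcing over $L$ which preserves $\kappa^+$ produces a model of it with $\kappa$
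strongly inaccessible.

For notation we follow \cite{Jech03}. We write $\ell(s)$ for the length of a
sequence and $[\alpha,\beta)$ for an interval of ordinals. For a closed set $C$,
$\acc(C)$ is the set of its elements $\delta>0$ with $\sup(C\cap\delta)=\delta$. A
set $S$ \emph{reflects at} a regular uncountable $\lambda$ if $S\cap\lambda$ is
stationary in $\lambda$. SCH is the statement that $\nu^{\cf\nu}=\nu^+$ whenever
$\nu$ is singular and $2^{\cf\nu}<\nu$. It implies $2^\nu=\nu^+$ for singular strong
limit $\nu$.

\section{Strong measure zero sets}\label{smz}

\begin{hyp}
Throughout, $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$. For $s\in\Seq$
let $[s]$ be the set of all $\eta\in\cantor$ extending $s$. For a club
$D\subseteq\kappa$ and $\gamma\in D$ let $\gamma^D=\min(D\setminus(\gamma+1))$.
\end{hyp}

\begin{defn}[\cite{Halk96}]
A set $A\subseteq\cantor$ has \emph{strong measure zero} if for each unbounded
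$X\subseteq\kappa$ there are $f_\xi\in{}^\xi2$, for $\xi\in X$, with
$A\subseteq\bigcup_{\xi\in X}[f_\xi]$.
\end{defn}

We shall verify strong measure zero through the following criterion, which is
adapted from \cite{HaSh01}.

\begin{lemma}\label{lem-criterion}
Let $A\subseteq\cantor$ and $h\in\baire$. Suppose that for every club $D$ there are
sets $Y_\gamma\subseteq{}^{\gamma^D}2$, for $\gamma\in D$, such that
$|Y_\gamma|\le|h(\gamma)|$ and
\[
(\forall\eta\in A)(\exists\gamma\in D)(\eta\res\gamma^D\in Y_\gamma).
\]
Then $A$ has strong measure zero.
\end{lemma}

\begin{proof}
Given $X$, choose $D$ so that $|X\cap[\gamma,\gamma^D)|\ge|h(\gamma)|$ for all
$\gamma\in D$. Fix injections $e_\gamma:Y_\gamma\to X\cap[\gamma,\gamma^D)$. If
$\xi=e_\gamma(y)$, put $f_\xi=y\res\xi$, so that $[y]\subseteq[f_\xi]$. The other
$f_\xi$ are arbitrary.
\end{proof}

For $f,g\in\baire$ write $f<^*g$ if $f(i)<g(i)$ for all large enough $i<\kappa$. Let
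$\bb$ and $\dd$ be the least sizes of an unbounded and of a cofinal family in
$(\baire,<^*)$. Then $\kappa<\bb\le\dd\le2^\kappa$.

The next lemma disposes of the cases in which these numbers are small. Part (a) is
proved for successors in \cite{HaSh01}, and part (b) is Rothberger's argument
\cite{Roth41}.

\begin{lemma}\label{lem-small}
There is a strong measure zero set of size $\kappa^+$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\dd=\kappa^+$.
\item[(b)] $\kappa$ is strongly inaccessible and $\bb=\kappa^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Close a dominating family under taking maxima with constant functions. This
gives $\langle g_\epsilon:\epsilon<\kappa^+\rangle$ such that every member of
$\baire$ is everywhere at most some $g_\epsilon$. By induction on
$\epsilon<\kappa^+$ choose $\eta_\epsilon\in\cantor$ and then
$s^\epsilon_i\in\Seq$, for $i<\kappa$, such that, with
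$O_\epsilon=\bigcup_{i<\kappa}[s^\epsilon_i]$,
\begin{enumerate}
\item $\eta_\epsilon\in O_\zeta\setminus\{\eta_\zeta\}$ for all $\zeta<\epsilon$;
\item $\ell(s^\epsilon_i)\ge g_\epsilon(i)$ for all $i$;
\item $O_\epsilon$ is dense and contains $\eta_\zeta$ for all $\zeta\le\epsilon$.
\end{enumerate}
Clause (1) can be met because $\kappa$ dense open subsets of $\cantor$ have nonempty
intersection. For (2) and (3), devote one index $i$ to each member of $\Seq$ and one
to each $\zeta\le\epsilon$.

The set $A=\{\eta_\epsilon:\epsilon<\kappa^+\}$ is contained in every $O_\epsilon$.
If $\langle\xi_i:i<\kappa\rangle$ enumerates $X$ in increasing order, take $\epsilon$
with $\xi_i\le g_\epsilon(i)$ for all $i$ and put
$f_{\xi_i}=s^\epsilon_i\res\xi_i$.

(b) Let $\{g_\epsilon:\epsilon<\kappa^+\}$ be unbounded. Using diagonal
intersections, choose clubs $C_\epsilon$ such that the elements of $C_\epsilon$ are
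closed under $g_\epsilon$ and $C_\epsilon\setminus\acc(C_\zeta)$ is bounded for
$\zeta<\epsilon$. These clubs are distinct. Let $\eta_\epsilon$ be the
characteristic function of $C_\epsilon$.

Let $D$ be a club. For some $\epsilon$ there are unboundedly many $\gamma\in D$ with
$C_\epsilon\cap[\gamma,\gamma^D)=\varnothing$, since otherwise
$i\mapsto(\min(D\setminus(i+1)))^D$ would dominate every $g_\epsilon$. The same is
then true of $C_\zeta$ for all $\zeta\ge\epsilon$. Fix an injection
$e:\epsilon\to D$. Let $Y_\gamma$ consist of all sequences of length $\gamma^D$ which
vanish on $[\gamma,\gamma^D)$, together with $\eta_\zeta\res\gamma^D$ if
$e(\zeta)=\gamma$. Now apply Lemma \ref{lem-criterion} with
$h(\gamma)=2^{|\gamma|+\aleph_0}$.
\end{proof}

For the case of large $\dd$ we need two notions. The first describes a local guess.
The second says that the place of a guess can be found from an upper bound for it.

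\begin{defn}
A set $Z\subseteq\Seq$ \emph{captures $\eta$ at $\nu$} if for every $\xi<\nu$ some
member of $Z$ extends $\eta\res\xi$. A \emph{guessing system} is a sequence
$\bar\Z=\langle\Z_\nu:\nu<\kappa\rangle$ in which each $\Z_\nu$ is a family of
countable subsets of $\Seq$. For $\eta\in\cantor$ we put
\[
X(\eta,\bar\Z)=\{\nu<\kappa:\text{some }Z\in\Z_\nu\text{ captures $\eta$ at $\nu$}\}.
\]
\end{defn}

For example, $\{\eta\res\nu\}$ captures $\eta$ at $\nu$. Countable sets other than
singletons are needed only for the weakly inaccessible case.

\begin{defn}
Let $\F$ be a countable set of functions of finitely many variables on $\kappa$, and
let $\cl$ denote closure under $\F$. We say that $\beta$ \emph{reaches} $\nu$ if
$\nu\in\cl(\nu\cup\{\beta\})$. A set $X\subseteq\kappa$ is \emph{$\F$-large} if for
every club $E\subseteq\kappa$ there is $\alpha<\kappa$ such that every
$\beta\in[\alpha,\kappa)$ reaches some element of $X\cap E$.
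\end{defn}

The main result of this section turns local guesses into covers.

\begin{theorem}\label{thm-assemble}
Let $A\subseteq\cantor$ and $|A|<\dd$. Suppose that there are $\F$ and a guessing
system $\bar\Z$ such that $|\Z_\nu|\le|\nu|$ for all $\nu$, and $X(\eta,\bar\Z)$ is
$\F$-large for all $\eta\in A$. Then $A$ has strong measure zero.
\end{theorem}

\begin{proof}
Choose countable sets $Z^\nu_j$ with $\Z_\nu\subseteq\{Z^\nu_j:j<\nu\}$. Let $D$ be a
club. For $\eta\in A$ and $i<\kappa$, let $g_\eta(i)$ be an ordinal $\alpha$ which
witnesses the largeness of $X(\eta,\bar\Z)$ for the club $\acc(D)\setminus(i+1)$.
Since $|A|<\dd$, there is $b\in\baire$ such that
\[
(\forall\eta\in A)(\exists i<\kappa)(b(i)\ge g_\eta(i)).
\]
For $\gamma\in D$ define
\begin{align*}
H_\gamma&=\cl(\gamma\cup\{b(i):i<\gamma\}),\\
Y_\gamma&=\{z\res\gamma^D: z\in Z^\nu_j,\ \nu\in H_\gamma,\
j<\min(\gamma,\nu),\ \ell(z)\ge\gamma^D\}.
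\end{align*}
Then $|Y_\gamma|\le|\gamma|+\aleph_0$.

Let $\eta\in A$, and fix $i$ with $b(i)\ge g_\eta(i)$. Then $b(i)$ reaches some
$\nu\in X(\eta,\bar\Z)\cap\acc(D)$ with $\nu>i$. So there are a finite
$a\subseteq\nu$ and $j<\nu$ such that $\nu\in\cl(a\cup\{b(i)\})$ and $Z^\nu_j$
captures $\eta$ at $\nu$. As $\nu\in\acc(D)$, we can choose $\gamma\in D\cap\nu$ with
$a\cup\{i,j\}\subseteq\gamma$, and then $\gamma^D<\nu$. Now $\nu\in H_\gamma$, and
some $z\in Z^\nu_j$ extends $\eta\res\gamma^D$. Hence
$\eta\res\gamma^D\in Y_\gamma$, and Lemma \ref{lem-criterion} applies.
\end{proof}

\section{The first inaccessible cardinal}\label{first}

Call an infinite cardinal $\nu$ \emph{tame} if either $2^\nu=\nu^+$, or else
$\cf\nu=\omega$ and $([\nu]^{\aleph_0},\subseteq)$ has a cofinal subset of size at
most $\nu^+$.

\begin{theorem}\label{thm-main}
Suppose that $\kappa=\kappa^{<\kappa}$ is weakly inaccessible but not weakly Mahlo,
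and that stationarily many cardinals below $\kappa$ are tame. Then $\GBC(\kappa)$
fails.
\end{theorem}

\begin{corollary}\label{cor-sch}
Assume SCH. Then $\GBC(\kappa)$ fails for every strongly inaccessible $\kappa$ which
is not Mahlo, in particular for the first one. It also fails for the first weakly
inaccessible $\kappa$, provided that $\kappa=\kappa^{<\kappa}>2^{\aleph_0}$.
\end{corollary}

Indeed, under SCH every cardinal of cofinality $\omega$ above $2^{\aleph_0}$ is
tame. By Viale \cite{Vial06} the corollary applies under PFA. By Solovay
\cite{Solo74}, SCH holds above a strongly compact cardinal, so $\GBC$ fails outright
at every non-Mahlo strongly inaccessible cardinal above one.

We derive the theorem from a more general statement, Lemma \ref{lem-general}, which
is used again in the next section. An ultrafilter $\U$ on $\kappa$ is called
\emph{reaching} if it contains all clubs and there is a single $\F$ such that every
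member of $\U$ is $\F$-large.

Our families $\F$ come from structures $\mathfrak A=(H(\kappa),\in,\prec,\dots)$,
where $\prec$ is a well-ordering of $H(\kappa)$ and the dots stand for finitely many
predicates. We take for $\F$ all functions $\kappa^n\to\kappa$ which are definable
in $\mathfrak A$ without parameters. For $Z\subseteq\kappa$, the set $\cl(Z)$ is then
the intersection of $\kappa$ with the Skolem hull of $Z$ in $\mathfrak A$.

\begin{lemma}\label{lem-reach}
Let $S\subseteq\kappa$ be a stationary set of limit ordinals which reflects at no
regular cardinal below $\kappa$. Then every ultrafilter which contains $S$ and all
clubs is reaching.
\end{lemma}

\begin{proof}
Use the structure $(H(\kappa),\in,\prec,S)$. We show that if $\nu\in S$ and
$\nu\le\beta<\kappa$, then $\beta$ reaches $\nu$. Let $H$ be the Skolem hull of
$\nu\cup\{\beta\}$ and let $\lambda=\min((H\cap\kappa)\setminus\nu)$. Suppose for a
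contradiction that $\lambda>\nu$. Note that $H\cap\lambda=\nu$.

If $\lambda$ is not a regular cardinal, then $H$ contains a cofinal map
$f:\mu\to\lambda$ with $\mu<\lambda$. Then $\mu\in H\cap\lambda=\nu$, so the range of
$f$ is contained in $H\cap\lambda=\nu$, which is impossible. Hence $\lambda$ is
regular and uncountable, and $H$ contains a club $c\subseteq\lambda$ disjoint from
$S$. For each $\xi<\nu$ we have $\min(c\setminus(\xi+1))\in H\cap\lambda=\nu$. So
$\nu\in c\cap S$, a contradiction.

If $X$ belongs to the ultrafilter and $E$ is a club, then any
$\alpha\in X\cap S\cap E$ witnesses the largeness of $X$ for $E$.
\end{proof}

The next lemma lowers the size of a guessing system by one cardinal, at the price of
one cardinal in the number of points guessed.

\begin{lemma}\label{lem-count}
Let $\U$ be an ultrafilter on $\kappa$, and let $\lambda$ and $\mu_\nu$
$(\nu<\kappa)$ be infinite cardinals. Suppose that $B\subseteq\cantor$,
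$|B|>\lambda$, and $\bar\Z$ is a guessing system such that $|\Z_\nu|\le\mu_\nu^+$ for
all $\nu$ and $X(\eta,\bar\Z)\in\U$ for all $\eta\in B$. Then there are
$A\in[B]^\lambda$ and $\Z'_\nu\subseteq\Z_\nu$ such that $|\Z'_\nu|\le\mu_\nu$ for
all $\nu$ and $X(\eta,\bar\Z')\in\U$ for all $\eta\in A$.
\end{lemma}

\begin{proof}
Enumerate each $\Z_\nu$ in order type at most $\mu_\nu^+$. Let $j_\eta(\nu)$ be the
least index of a member of $\Z_\nu$ which captures $\eta$ at $\nu$, and let it be $0$
if there is none. The relation
\[
\eta\trianglelefteq\eta'\iff\{\nu:j_\eta(\nu)\le j_{\eta'}(\nu)\}\in\U
\]
is a total preorder on $B$.

Some $\eta^*\in B$ has at least $\lambda$ predecessors. For suppose not, and take
$B_0\in[B]^\lambda$. At most $\lambda$ points are below some member of $B_0$, so some
$\eta\in B$ is below none of them. But then all members of $B_0$ are below $\eta$.

Let $A$ consist of $\lambda$ predecessors of $\eta^*$, and let $\Z'_\nu$ consist of
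the members of $\Z_\nu$ with index at most $j_{\eta^*}(\nu)$. For $\eta\in A$,
\[
X(\eta,\bar\Z')\supseteq X(\eta,\bar\Z)\cap\{\nu:j_\eta(\nu)\le j_{\eta^*}(\nu)\}\in\U.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-general}
If some reaching ultrafilter $\U$ on $\kappa$ contains the set of tame cardinals,
then $\cantor$ has a strong measure zero subset of size $\kappa^+$.
\end{lemma}

\begin{proof}
The argument depends on the value of $\dd$.

\medskip\noindent
{\bf Case 1:} $\dd=\kappa^+$. Apply Lemma \ref{lem-small}(a).

\medskip\noindent
{\bf Case 2:} $\dd>\kappa^+$. Enumerate $\Seq$ as $\langle s_i:i<\kappa\rangle$ and
define a guessing system as follows.
\begin{itemize}
\item If $\nu$ is an infinite cardinal with $2^\nu=\nu^+$, let
$\Z_\nu=\{\{y\}:y\in{}^\nu2\}$.
\item If $\nu$ is tame and $2^\nu>\nu^+$, take a cofinal
$P_\nu\subseteq[\nu]^{\aleph_0}$ of size at most $\nu^+$ and let
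$\Z_\nu=\{\{s_i:i\in a\}:a\in P_\nu\}$.
\item Otherwise let $\Z_\nu=\varnothing$.
\end{itemize}
For $\eta\in\cantor$ the set
\[
E_\eta=\{\nu<\kappa:(\forall\xi<\nu)(\exists i<\nu)(s_i=\eta\res\xi)\}
\]
is a club. Every tame $\nu\in E_\eta$ belongs to $X(\eta,\bar\Z)$. This is clear if
$2^\nu=\nu^+$. Otherwise take $\langle\xi_n:n<\omega\rangle$ cofinal in $\nu$, and
take $a\in P_\nu$ containing an index of each $\eta\res\xi_n$. So
$X(\eta,\bar\Z)\in\U$ for all $\eta\in\cantor$.

Since $2^\kappa\ge\dd>\kappa^+$, Lemma \ref{lem-count} applies with $B=\cantor$,
$\lambda=\kappa^+$ and $\mu_\nu=|\nu|+\aleph_0$. We get a set $A$ of size $\kappa^+$
and a system $\bar\Z'$ such that $|\Z'_\nu|\le|\nu|$ for all $\nu$ and
$X(\eta,\bar\Z')\in\U$ for all $\eta\in A$. As $\U$ is reaching and $|A|<\dd$,
Theorem \ref{thm-assemble} shows that $A$ has strong measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
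Let $C\subseteq\kappa$ be a club of singular cardinals and let $S$ be the set of its
tame elements. Then $S$ is stationary. If $S$ reflected at a regular
$\lambda<\kappa$, we would have $\lambda\in C$, which is impossible. Take an
ultrafilter which contains $S$ and all clubs, and apply Lemmas \ref{lem-reach} and
\ref{lem-general}.
\end{proof}

The same proof shows that $\GBC(\kappa)$ bounds $2^\kappa$ in terms of the continuum
function below $\kappa$, as measurability does.

\begin{theorem}\label{thm-scott}
Let $\kappa$ be strongly inaccessible and not Mahlo, and assume $\GBC(\kappa)$. If
$1\le n<\omega$ and $2^\nu\le\nu^{+n}$ for stationarily many cardinals $\nu<\kappa$,
then $\kappa^{++}\le2^\kappa\le\kappa^{+n}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-small}(a), $2^\kappa\ge\dd>\kappa^+$. As in the last proof, there
is a reaching ultrafilter containing the set $S$ of infinite cardinals $\nu$ with
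$2^\nu\le\nu^{+n}$. Let $\Z_\nu=\{\{y\}:y\in{}^\nu2\}$ for $\nu\in S$, and let
$\Z_\nu=\varnothing$ otherwise. If $2^\kappa>\kappa^{+n}$, apply Lemma
\ref{lem-count} $n$ times, with $\lambda=\kappa^{+n},\dots,\kappa^+$. The result is a
set of size $\kappa^+$ which satisfies the hypothesis of Theorem
\ref{thm-assemble}. This contradicts $\GBC(\kappa)$.
\end{proof}

\begin{remark}\label{rem-left}
The hypothesis on tame cardinals is not a theorem of ZFC. In Woodin's Radin forcing
model for the failure of $\diamondsuit_\kappa$, SCH fails on a club of $\kappa$; see
\cite{BeZh}, and \cite{Gols16} for the first inaccessible. We do not know whether
$\GBC(\kappa)$ can hold at the first inaccessible in such a situation. The simplest
case left open is $2^\kappa=\kappa^{++}$ with $2^\nu=\nu^{++}$ on a club. There two
applications of Lemma \ref{lem-count} are needed, and they leave only $\kappa$
points.
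\end{remark}

\section{Mahlo cardinals}\label{mahlo}

Recall that $\square(\kappa)$ asserts the existence of clubs
$C_\delta\subseteq\delta$, for limit $\delta<\kappa$, with the following two
properties. First, $C_\delta\cap\epsilon=C_\epsilon$ whenever
$\epsilon\in\acc(C_\delta)$. Second, there is no \emph{thread}, that is, no club
$C\subseteq\kappa$ with $C\cap\epsilon=C_\epsilon$ for all $\epsilon\in\acc(C)$.

\begin{theorem}\label{thm-mahlo}
Let $\kappa$ be strongly inaccessible and assume $\GBC(\kappa)$.
\begin{enumerate}
\item[(a)] Every stationary set of tame cardinals below $\kappa$ reflects at a
strongly inaccessible cardinal below $\kappa$.
\item[(b)] If the tame cardinals contain a club of $\kappa$, then $\square(\kappa)$
fails.
\end{enumerate}
\end{theorem}

In particular, if GCH holds below $\kappa$, then $\GBC(\kappa)$ makes $\kappa$
$n$-Mahlo for every $n<\omega$. So it fails at the first Mahlo cardinal as well.

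Part (b) rests on the following lemma. The first two steps of its proof are an
instance of Shelah's club guessing argument \cite{Shel94}, in the form given by
Brodsky and Rinot \cite{BrRi19}; see also \cite{InRi}.

\begin{lemma}\label{lem-square}
If $\kappa\ge\aleph_2$ and $\square(\kappa)$ holds, then there is a reaching
ultrafilter on $\kappa$.
\end{lemma}

\begin{proof}
Let $\bar C=\langle C_\delta:\delta<\kappa\text{ limit}\rangle$ witness
$\square(\kappa)$.

\medskip\noindent
{\bf Step 1:} For every club $D$ there is $\delta\in\acc(D)$ of cofinality $\omega$
such that $(D\cap\delta)\setminus C_\delta$ is unbounded in $\delta$.

Otherwise Fodor's lemma gives $\gamma$ and a stationary
$T\subseteq\acc(D)\setminus(\gamma+1)$ such that
$D\cap[\gamma,\delta)\subseteq C_\delta$ for all $\delta\in T$. If $\delta<\delta'$
are in $T$, then $\delta\in\acc(C_{\delta'})$, so $C_\delta=C_{\delta'}\cap\delta$.
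Hence $\bigcup_{\delta\in T}C_\delta$ is a thread.

\medskip
For a club $D$ and a limit ordinal $\delta$ put
\[
L^D_\delta=\{\sup(D\cap\tau):\sigma<\tau\text{ are consecutive in }C_\delta
\text{ and }\sigma<\sup(D\cap\tau)\}.
\]

\noindent
{\bf Step 2:} There is a club $D$ such that for every club $E$, the set
$L^D_\delta\cap E$ is unbounded in $\delta$ for some limit $\delta$.

Otherwise there is a decreasing sequence of clubs $\langle D_i:i<\omega_1\rangle$
such that $L^{D_i}_\delta\cap D_{i+1}$ is bounded in $\delta$ for all $i$ and
$\delta$. Apply Step 1 to the club $D^*=\bigcap_{i<\omega_1}D_i$. We get $\delta$ and
points $\xi_n\in D^*\setminus C_\delta$, for $n<\omega$, which lie above
$\min C_\delta$ and are cofinal in $\delta$. Let $\sigma_n<\xi_n<\tau_n$, where
$\sigma_n$ and $\tau_n$ are consecutive in $C_\delta$.

For each $n$, the ordinals $\sup(D_i\cap\tau_n)$ are at least $\xi_n$ and do not
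increase with $i$, so they are eventually constant. Choose $i<\omega_1$ such that
$\sup(D_i\cap\tau_n)=\sup(D_{i+1}\cap\tau_n)$ for all $n$. These ordinals belong to
$L^{D_i}_\delta\cap D_{i+1}$ and are cofinal in $\delta$, a contradiction.

\medskip\noindent
{\bf Step 3:} Construction of the ultrafilter.

Fix $D$ as in Step 2. Let $J$ be the family of all $X\subseteq\kappa$ for which there
is a club $E$ such that $L^D_\delta\cap X\cap E$ is bounded in $\delta$ for every
$\delta$. Then $J$ is an ideal containing the nonstationary sets, and
$\kappa\notin J$. Let $\U$ be an ultrafilter disjoint from $J$. It contains all
clubs. We show that its members are large for the structure
$(H(\kappa),\in,\prec,\bar C,D)$.

Let $X\in\U$ and let $E$ be a club. Choose $\delta$ such that
$L^D_\delta\cap X\cap E$ is unbounded in $\delta$. Given $\beta\in[\delta,\kappa)$,
let $\lambda=\min(\cl(\delta\cup\{\beta\})\setminus\delta)$. We claim that
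\[
C_\lambda\cap\delta=C_\delta.
\]
This is trivial if $\lambda=\delta$. If $\lambda>\delta$, then $\lambda$ is a limit
ordinal by minimality. For each $\xi<\delta$ the ordinal
$\min(C_\lambda\setminus(\xi+1))$ belongs to
$\cl(\delta\cup\{\beta\})\cap\lambda=\delta$. So $\delta\in\acc(C_\lambda)$, and the
claim follows by coherence.

Fix a finite $a\subseteq\delta$ with $\lambda\in\cl(a\cup\{\beta\})$, and choose
$\nu\in L^D_\delta\cap X\cap E$ with $a\subseteq\nu$. There is $\sigma<\nu$ in
$C_\delta$ such that
\[
\nu=\sup\bigl(D\cap\min(C_\lambda\setminus(\sigma+1))\bigr).
\]
Therefore $\nu\in\cl(a\cup\{\sigma,\beta\})\subseteq\cl(\nu\cup\{\beta\})$. So every
$\beta\in[\delta,\kappa)$ reaches an element of $X\cap E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mahlo}]
(a) Suppose that $S$ is a counterexample. We may shrink $S$ so that it consists of
strong limit cardinals. A regular cardinal at which $S$ reflects is then strongly
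inaccessible, so $S$ reflects at no regular cardinal below $\kappa$. Lemmas
\ref{lem-reach} and \ref{lem-general} now contradict $\GBC(\kappa)$.

(b) A reaching ultrafilter contains all clubs, hence the set of tame cardinals. Apply
Lemmas \ref{lem-square} and \ref{lem-general}.
\end{proof}

\section{Consistency strength}\label{strength}

We use three results from inner model theory.
\begin{enumerate}
\item[(I)] (Gitik \cite{Giti91}) If $2^\nu>\nu^+$ for a singular strong limit $\nu$,
then some inner model has a measurable cardinal $\lambda$ with
$o(\lambda)=\lambda^{++}$.
\item[(II)] (Jensen; see \cite[Chapter 18]{Jech03}) If $0^\sharp$ does not exist,
then SCH holds and every singular cardinal is singular in $L$.
\item[(III)] If $0^\sharp$ does not exist, $\kappa$ is strongly inaccessible and
$\square(\kappa)$ fails, then $(\kappa^+)^L=\kappa^+$. This is the case of $L$ in
Schimmerling's weak covering theorem for threadable cardinals \cite{Schi07}. For
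weakly compact $\kappa$ it is due to Kunen.
\end{enumerate}

\begin{theorem}\label{thm-strength}
Let $\kappa$ be strongly inaccessible and assume $\GBC(\kappa)$.
\begin{enumerate}
\item[(a)] If $\kappa$ is not Mahlo, then some inner model has a measurable cardinal
$\lambda$ with $o(\lambda)=\lambda^{++}$.
\item[(b)] If $\kappa$ is weakly compact, or if $2^\lambda=\lambda^+$ for all
strongly inaccessible $\lambda<\kappa$, then $0^\sharp$ exists.
\end{enumerate}
\end{theorem}

For (b) we need one more source of strong measure zero sets. Here the local guesses
come from the condensation argument behind Jensen's $\diamondsuit^*$. They are
correct on a club of singular cardinals, so no reaching ultrafilter is needed.

\begin{lemma}\label{lem-L}
Suppose that $\kappa$ is strongly inaccessible, $0^\sharp$ does not exist and
$(\kappa^+)^L=\kappa^+$. Then $\GBC(\kappa)$ fails.
\end{lemma}

\begin{proof}
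By Lemma \ref{lem-small}(b) we may assume $\bb>\kappa^+$. The set $A=\cantor\cap L$
has size $\kappa^+$. We show that it has strong measure zero.

Let $\nu<\kappa$ be a singular cardinal. By (II) there is a least $\beta_\nu$ such
that $L_{\beta_\nu}$ contains a cofinal map into $\nu$ from a smaller ordinal. Since
$\beta_\nu<\nu^+$, we can choose $y^\nu_j\in{}^\nu2$ such that
${}^\nu2\cap L_{\beta_\nu}\subseteq\{y^\nu_j:j<\nu\}$.

For $\eta\in A$ fix a limit ordinal $\theta>\kappa$ with $\eta\in L_\theta$. Let
$E_\eta$ be the club of all $\nu<\kappa$ such that the Skolem hull of
$\nu\cup\{\eta,\kappa\}$ in $L_\theta$ meets $\kappa$ in $\nu$. This hull collapses
to some $L_{\theta'}$ which contains $\eta\res\nu$ and in which $\nu$ is regular. So
if $\nu\in E_\eta$ is a singular cardinal, then $\theta'<\beta_\nu$, and
$\eta\res\nu=y^\nu_j$ for some $j<\nu$.

Let $D$ be a club. As $|A|<\bb$, there is $g\in\baire$ which dominates
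$i\mapsto\min(E_\eta\setminus(i+1))$ for every $\eta\in A$. For $i<\kappa$ choose a
singular cardinal $\nu_i\in\acc(D)$ above $i$ which is closed under $g$. For
$\gamma\in D$ put
\[
Y_\gamma=\{y^{\nu_i}_j\res\gamma^D:i,j<\gamma\text{ and }\gamma^D\le\nu_i\}.
\]
Then $|Y_\gamma|\le|\gamma|+\aleph_0$.

Let $\eta\in A$. For large enough $i$ the cardinal $\nu_i$ is a limit point of
$E_\eta$, so $\eta\res\nu_i=y^{\nu_i}_j$ for some $j<\nu_i$. Any
$\gamma\in D\cap\nu_i$ above $i$ and $j$ satisfies $\eta\res\gamma^D\in Y_\gamma$.
Lemma \ref{lem-criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-strength}]
(a) By Theorem \ref{thm-main}, $2^\nu>\nu^+$ for a club of cardinals $\nu<\kappa$.
This club contains singular strong limit cardinals, so (I) applies.

(b) Suppose that $0^\sharp$ does not exist. If $\kappa$ is weakly compact, then
$\square(\kappa)$ fails. Under the other hypothesis, (II) shows that every
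uncountable strong limit cardinal below $\kappa$ is tame, so $\square(\kappa)$ fails
by Theorem \ref{thm-mahlo}(b). In both cases $(\kappa^+)^L=\kappa^+$ by (III), and
Lemma \ref{lem-L} contradicts $\GBC(\kappa)$.
\end{proof}

\end{document}
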